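# A short proof of the quadratic propagation law for the lattice heat equation with relay hysteresis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gurevich and Tikhomirov proved that the switching times of a lattice heat equation with relay hysteresis satisfy $t_n=an^2+O(\sqrt n)$, provided that sufficiently many initial switching times do. We give a short self-contained proof. In a separate complement we show that the proviso always holds.

## 1. Introduction

Let $h_1>2c>0$. Write $\nabla u_n=u_{n+1}-u_n$ and $\Delta u_n=u_{n+1}-2u_n+u_{n-1}$, and consider
$$\dot u_n=\Delta u_n+h_1\mathbf 1_{t<t_n},\qquad u_n(0)=-cn^2,\qquad n\in\mathbb Z .$$
The *switching time* $t_n\in[0,\infty]$ is the first zero of $u_n$. Solutions are continuous, piecewise $C^1$, and grow at most exponentially in $n$. Define $a>0$ by
$$\frac1{\sqrt\pi}\int_0^\infty\frac{e^{-\eta^2/4}}{1+a\eta^2}\,d\eta=1-\frac{2c}{h_1}.\tag{1}$$
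The left side decreases from $1$ to $0$, so there is exactly one root. Put $q_n=t_n-an^2$.

The following is the main theorem of Gurevich and Tikhomirov [1, Theorem 3.2].

**Theorem 1.** *There are computable constants $E_0,C_0>0$, depending only on $h_1/c$, with the following property. Let $E\ge E_0$ and $n_0\ge C_0E^2$. Suppose that $|q_k|\le E\sqrt{n_0}$ for $|k|\le n_0$, and that $t_k>t_{n_0}$ for $|k|>n_0$. Then $t_k<t_{n_0}<t_{n_0+1}<\cdots$ for $0\le k<n_0$, and for all $n>n_0$*
$$|q_n|\le E\sqrt n,\qquad \Big|\nabla u_n(t_n)+\frac{3h_1}4\Big|\le \frac{A_\nabla}{\sqrt n},\qquad \nabla u_n(t_n)\le-\frac{3h_1}8,$$
*where $A_\nabla$ depends only on $h_1,c,E$.*

**Previous work.** The only earlier proof I know is that of [1]. It relies on two companion papers, for higher-order Green function expansions [2] and for refined estimates of singular Riemann sums [3]. It defines $n_0(E)$ by twelve requirements, and it also assumes the last inequality at $n=n_0$. Its hypothesis was checked numerically for fifteen values of $h_1/c$. The sequel [4] treats more general relays but assumes the quadratic law.

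**What is new.** Sections 2 and 3 contain the entire proof of Theorem 1. Two observations replace most of the analysis in [1–3].

* By Mehler's formula, the heat kernel along the parabola $t=an^2$ has nonnegative Taylor coefficients. Its even part is therefore convex, and convexity gives all the sign conditions in the induction.
* The error made by the ansatz $t_k=ak^2$ can be differentiated in $n$ with $n-k$ fixed. The leading Gaussian approximation and the trapezoidal rule then suffice to estimate it.

From [1] we keep the inductive scheme, the idea of subtracting consecutive equations with a factor $1+\kappa/n$, and the plan for excluding premature switchings. No result of [1–4] is used.

The thresholds are outputs of the proof, here as in [1]. Our $E_0$ can be taken no larger than theirs, and their $n_0(E)$ is also at least of order $E^2$. We do not compare the numerical values of $n_0$. Instead, Section 4 shows that the asymptotic law needs no finite check at all.

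**Theorem 2.** *For all $h_1>2c>0$, every node switches, and $|q_n|\le E_0\sqrt n$ for all large $n$. Hence the hypothesis of Theorem 1 holds for every $E\ge E_0$ once $n_0$ is large.*

Theorem 2 appears to be new. It is not needed for Theorem 1.

## 2. The kernel along the parabola

Dividing $u$ by $h_1$, we assume $h_1=1$, and we put $\beta=1-2c$. The lattice heat kernel is
$$p_j(t)=e^{-2t}I_j(2t)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{-t\omega}\cos j\theta\,d\theta,\qquad \omega=2-2\cos\theta .$$
It is the law of a continuous-time simple random walk. It is even in $j$, nonincreasing in $|j|$, and has fourth moment $2t+12t^2$. Let $y_j(t)=\int_0^tp_j$, with $y_j(t)=0$ for $t\le0$. Then $\Delta y_j=p_j$ for $j\neq0$ and $t\ge0$.

Since $\Delta$ is bounded on exponentially weighted $\ell^\infty$ spaces, Duhamel's formula gives
$$u_m(t)=-cm^2+\beta t-\sum_k y_{m-k}(t-t_k).\tag{2}$$
In particular $t_m\ge cm^2/\beta$. So (2) constructs the solution uniquely, one switching at a time, and $t_{-m}=t_m$.

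Let $\Gamma(x,t)=(4\pi t)^{-1/2}e^{-x^2/4t}$ and $\Psi(x,t)=\int_x^\infty\Gamma(x',t)\,dx'$.

**Lemma 3.** *Uniformly in $t>0$ and $j\ge0$ (with $j\ge1$ in the last formula),*
$$p_j=\Gamma(j,t)+O(t^{-3/2}),\quad \dot p_j=\Gamma_t(j,t)+O(t^{-5/2}),\quad \tfrac12(y_{j-1}-y_{j+1})=\Psi(j,t)+O(t^{-1}).$$
*In particular, $\dot p_j=O(t^{-3/2})$ and $\nabla p_j=O(t^{-1})$.*

*Proof.* We have $\Gamma(j,t)=\frac1{2\pi}\int_{\mathbb R}e^{-t\theta^2}\cos j\theta\,d\theta$, and
$$\frac{y_{j-1}-y_{j+1}}2=\frac12-\frac1{2\pi}\int_{-\pi}^\pi \frac{e^{-t\omega}\sin j\theta}{2\tan(\theta/2)}d\theta,\qquad \Psi(j,t)=\frac12-\frac1{2\pi}\int_{\mathbb R}\frac{e^{-t\theta^2}\sin j\theta}{\theta}d\theta .$$
On $[-\pi,\pi]$ we have $\omega\ge\theta^2/3$ and $\omega=\theta^2+O(\theta^4)$. Extend the lattice integrands by zero. The three pairs of integrands then differ by at most $C|\theta|^le^{-t\theta^2/4}$, with $l=2,4,1$ respectively. Integrate. ∎

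For $|x|<1$ set
$$H(x)=\Gamma\big(1-x,a(1-x^2)\big),\qquad G(x)=\Psi\big(1-x,a(1-x^2)\big).$$
By scaling, the values of $\Gamma$ and $\Psi$ at $(n-k,a(n^2-k^2))$ are $H(k/n)/n$ and $G(k/n)$. Differentiation gives
$$H=(1+x)G',\qquad \big((1-x^2)H\big)'=-xH+\frac{2G'-H}{2a}.$$
The substitution $a\eta^2=(1-x)/(1+x)$ turns (1) into $\int H=\beta$. Integrating the two identities, with $G(-1)=0$ and $G(1)=\frac12$, we obtain
$$\int_{-1}^1H=\beta,\qquad\int_{-1}^1G=2c,\qquad\int_{-1}^1xH=\frac ca.\tag{3}$$

**Convexity.** Let $\xi=1/(2\sqrt a)$. Mehler's formula for the Hermite polynomials $\mathsf H_m$ [5, §18.18] gives
$$H(x)=\frac{\xi e^{-\xi^2}}{\sqrt\pi}\,\frac{e^{2\xi^2x/(1+x)}}{\sqrt{1-x^2}}=\frac{\xi e^{-\xi^2}}{\sqrt\pi}\sum_{m\ge0}\frac{\mathsf H_m(\xi)^2}{2^m\,m!}\,x^m .$$
Hence $K(x)=\frac12(H(x)+H(-x))$ is positive, convex, and increasing on $[0,1)$. As $x\to1$,
$$K(x)=\gamma(1-x)^{-1/2}(1+O(1-x)),\qquad K'(x)\sim\tfrac\gamma2(1-x)^{-3/2},\qquad\gamma=(32\pi a)^{-1/2}.$$
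The midpoint inequality for convex functions and the monotonicity of $K$ give, respectively,
$$2\int_{1-1/(2n)}^1K\ \le\ \beta-\frac1n\sum_{|k|<n}K(k/n)\ \le\ 2\int_{1-1/n}^1K.\tag{4}$$

**The residual.** Substituting $t_k=ak^2$ into the expression (2) for $u_n(t_n)$ gives
$$R_n=(a\beta-c)n^2-\sum_{|k|<n}y_{n-k}\big(a(n^2-k^2)\big).$$

**Lemma 4.** *We have $\sum_{|k|<n}G(k/n)=2cn-\frac14+O(n^{-1/2})$ and $R_{n+1}-R_n=O(n^{-1/2})$. Consequently $R_n=O(\sqrt n)$.*

*Proof.* Let $\phi$ be $G$ or $(1-x)H$, extended by zero to $x\le-1$. It is smooth for $x<1$, and near $1$ it is a smooth function of $\sqrt{1-x}$. So it is $\frac12$-Hölder and $|\phi''|\le C(1-x)^{-3/2}$.

Let $\nu\ge1$ be real. On the $j$th cell of length $1/\nu$ to the left of $1$, the mean of $\phi$ differs from the mean of its endpoint values by $O(\nu^{-1/2}j^{-3/2})$. Summing,
$$\sum_{j\ge1}\phi(1-j/\nu)=\nu\int_{-1}^1\phi-\tfrac12\phi(1)+O(\nu^{-1/2}).\tag{5}$$
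With $\phi=G$ this is the first claim.

Now let $\phi=(1-x)H$, and interpolate $R_n$ by $R(\nu)=(a\beta-c)\nu^2-\sum_{j\ge1}y_j(aj(2\nu-j))$. Then
$$R'(\nu)=2(a\beta-c)\nu-2a\sum_{1\le j<2\nu}j\,p_j\big(aj(2\nu-j)\big).$$
For $j\le2\nu-1$, Lemma 3 shows that the summand is $\phi(1-j/\nu)+O(j^{-1/2}(2\nu-j)^{-3/2})$. These errors total $O(\nu^{-1/2})$. At most one $j$ remains. Its summand is $O(1/\nu)$ by the fourth moment bound, and $\phi(1-j/\nu)=O(1/\nu)$ as well.

By (3) and (5), the sum is therefore $(\beta-c/a)\nu+O(\nu^{-1/2})$. Hence $R'(\nu)=O(\nu^{-1/2})$. ∎

Fix any positive $N,B_1,B_2$ such that $|R_{n+1}-R_n|\le B_1/\sqrt n$ and $|R_n|\le B_2\sqrt n$ for $n\ge N$. Set
$$\kappa=\tfrac9{10},\qquad E_0=\frac{B_1/\kappa+B_2}{\beta}.$$
This is the formula for $E_0$ in [1], where a smaller value of $\kappa$ is used.

## 3. Proof of Theorem 1

**Proposition 5.** *There are $\varepsilon,C>0$ with the following property. Suppose that $E_0\sqrt{n+1}\le Q\le\varepsilon n$, that $|q_k|\le Q$ for $|k|\le n$, and that $t_k>t_n$ for $|k|>n$. Then*
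$$\big|\nabla u_n(t_n)+\tfrac34\big|\le CQ/n\le\tfrac38,\qquad |q_{n+1}|\le Q,\qquad t_k>t_{n+1}\ \text{ for }|k|>n+1 .$$

*Proof.* Taking $\varepsilon$ small forces $n$ and $Q$ to be large. Implied constants below do not depend on $\varepsilon,n,Q$. For $|k|<n$ put $T_k=a(n^2-k^2)\ge an(n-|k|)$. Then
$$\sum T_k^{-3/2}=O(n^{-3/2}),\qquad \sum T_k^{-1}=O(n^{-1}\log n),\qquad |t_n-t_k-T_k|\le2Q\le T_k/2 .$$
In particular $t_k<t_n$. By Lemma 3,
$$p_{n-k}(T)=\tfrac1nH(k/n)+O\big((1+|T-T_k|)\,T_k^{-3/2}\big)\qquad\text{for }T\ge T_k/2.\tag{6}$$
Summing, and using (4) and $\nabla p_j=O(1/t)$, we get
$$\sum_{|k|<n}p_{m-k}(t-t_k)=\beta+O(n^{-1/2})\qquad\text{for }m\in\{n,n+1\},\ 0\le t-t_n\le3an.\tag{7}$$
Let $v_m(t)$ be the right side of (2) with the sum restricted to $|k|\le n$. It equals $u_m(t)$ until the first switching after $t_n$.

**Step 1: the gradient.** Since $y_j-y_{j+1}=\frac12(y_{j-1}-y_{j+1})-\frac12p_j$, Lemma 3 and (7) give
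$$\nabla u_n(t_n)=-c(2n+1)-\frac\beta2+\sum_{|k|<n}\Psi(n-k,t_n-t_k)+O(n^{-1/2}).$$
We have $0\le\Psi_t(j,T)\le C\min(jT^{-3/2},j^{-2})$. Use the first bound for $k\ge0$ and the second for $k<0$. They show that replacing each $t_n-t_k$ by $T_k$ changes the sum by $O(Q/n)$. By Lemma 4,
$$\nabla u_n(t_n)=-c-\tfrac\beta2-\tfrac14+O(Q/n)=-\tfrac34+O(Q/n).$$

**Step 2: a sign change.** Let $t_\pm=a(n+1)^2\pm Q$. We claim that $v_{n+1}(t_-)<0<v_{n+1}(t_+)$.

Fix $q=\pm Q$. For $|k|<n$, let $A_k$ be the mean value of $\frac12(p_{n-k}+p_{n+k})$ between the times $T_k$ and $T_k+q_n-q_k$. Define $A'_k$ for $|k|\le n$ in the same way, with $n+1$ and $q$ in place of $n$ and $q_n$. Finally, define $A_n=A_{-n}$ by $\sum_{|k|\le n}A_k=\beta$. Since $q_{-k}=q_k$, we have the exact identities
$$0=v_n(t_n)=R_n+\beta q-\sum_{|k|\le n}A_k(q-q_k),\qquad v_{n+1}(t_\pm)=R_{n+1}+\beta q-\sum_{|k|\le n}A'_k(q-q_k).$$
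With $\lambda=1+\kappa/n$, they give
$$\lambda v_{n+1}(t_\pm)=\Big[\lambda R_{n+1}-R_n+\frac{\kappa\beta q}n\Big]+\sum_{|k|\le n}(A_k-\lambda A'_k)(q-q_k).$$
The bracket has the strict sign of $q$, because $|\lambda R_{n+1}-R_n|<\kappa\beta E_0\sqrt{n+1}/n$. Each $q-q_k$ has the sign of $q$ or vanishes. So it suffices to show that $A_k\ge\lambda A'_k$ for $0\le k\le n$.

For $k=n$, this holds because (4) and (6) give
$$\sqrt n\,A_n\ge\sqrt2\,\gamma-O(\varepsilon),\qquad \sqrt n\,\lambda A'_n=\gamma+O(\varepsilon).$$
For $k<n$, put $x=k/(n+1)$. By (6), up to an error $O(\varepsilon n^{-1/2}(n-k)^{-3/2})$, the difference $A_k-\lambda A'_k$ equals
$$\frac{K(x+x/n)}n-\frac{\lambda K(x)}{n+1}\ \ge\ \frac{xK'(x)+(1-\kappa)K(x)}{n(n+1)}\ \ge\ \frac{1}{C\,n^{1/2}(n-k)^{3/2}}.$$
The first inequality is convexity. The second holds because $(1-x)^{3/2}(xK'+(1-\kappa)K)$ is positive on $[0,1)$ and has a positive limit at $1$. The claim follows for small $\varepsilon$.

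**Step 3: no earlier zero.** Let $f(s)=v_{n+1}(t_n+s)$ for $0\le s\le3an$. Step 1 gives $f(0)\le-\frac38$, and (7) gives $f'\le Cn^{-1/2}$. So $f<0$ on $[0,n^{1/4}]$.

For $s\ge n^{1/4}$, Lemma 3 gives
$$-f''(s)=\sum_{|k|\le n}\frac{j^2-2T}{4T^2}\,\Gamma(j,T)+O(s^{-5/2}),\qquad j=n+1-k,\quad T=t_n+s-t_k.$$
The term $k=n$ is at most $-s^{-3/2}/C$. Any positive term has $j\ge n/C$: this is clear for $k<0$, and for $0\le k<n$ it follows from $T\ge anj/4$. Every term is $O(j^{-3})$, so the positive terms total $O(n^{-2})=O(s^{-2})$.

Thus $f$ is convex on $[n^{1/4},3an]$, an interval containing $t_\pm-t_n$. By Step 2, the first zero $t^*$ of $v_{n+1}$ after $t_n$ lies in $(t_-,t_+)$.

**Step 4: no other node switches first.** Let $m\ge n+1$. The function $\nabla v_m(t)$ is nondecreasing in $t$, since $p_j\ge p_{j+1}$ for $j\ge0$. It is decreasing in $m$, since $\Delta v_m\le-2c$. The computation of Step 1, with $n+1$ and $t^*$ in place of $n$ and $t_n$, gives $\nabla v_{n+1}(t^*)<0$. Hence $v_m<v_{n+1}\le0$ on $[t_n,t^*]$ for all $m>n+1$. So $t_{n+1}=t^*$, and the nodes beyond have not yet switched. ∎

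*Proof of Theorem 1.* Take $C_0=2/\varepsilon^2$. Then $E\sqrt{n+1}\le\varepsilon n$ for $n\ge n_0$. Apply Proposition 5 with $Q=E\sqrt{n+1}$, successively for $n=n_0,n_0+1,\dots$. All constants came from bounds on explicit functions, so they are computable. ∎

## 4. Complement: the hypothesis always holds

We now prove Theorem 2. It suffices to show that all $t_n$ are finite and $q_n=o(n)$. Indeed, Proposition 5 then applies for all large $n$ with $Q=\max(E_0\sqrt{n+1},\max_{|k|\le n}|q_k|)$. By induction, $|q_n|\le\max(E_0\sqrt n,\mathrm{const})$.

We compare $u$ with the time-integrated form of Neumann's similarity solution of the Stefan problem, and then classify the scaling limits near the front. We use the maximum principle, which in particular gives $u\le0$, and the bounds
$$\sum_j|\nabla p_j(t)|\le Ct^{-1/2},\qquad\sum_j|\partial_t^lp_j(t)|\le Ct^{-l}\quad(l=1,2),\tag{8}$$
$$p_j(t)\le C\sqrt{t'/t}\;p_j(t')\qquad(0<t\le t').\tag{9}$$
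The first sum equals $2p_0(t)\asymp(1+t)^{-1/2}$. The second bound follows by writing $\partial_t^lp$ as a convolution of $2l$ gradients. For (9), note that $p_j/p_0$ is nondecreasing, since Bessel's equation gives $(x(I_j'I_0-I_jI_0'))'=j^2I_jI_0/x\ge0$.

### 4.1. The continuum solution

Let $r=r(t)=\sqrt{t/a}$ and $b=\beta/\Psi(2\xi,1)$. For $x>0$ put
$$V(x,t)=-cx^2+\beta t-b\int_0^t\Psi(x,t')\,dt' .$$
Then $V_t=V_{xx}+1=\beta-b\Psi$ is increasing and concave in $x$, and vanishes at $x=r$. The classical formula $\operatorname{erfc}\xi=\frac2\pi\int_0^\infty e^{-\xi^2(1+w^2)}\frac{dw}{1+w^2}$ [5, §7.7] turns (1) into $\beta=\sqrt\pi\,\xi e^{\xi^2}\operatorname{erfc}\xi$. This says that $V_x=-2cx+b(2t\Gamma-x\Psi)$ also vanishes at $x=r$. Hence $V(r,t)=0$, and
$$-\tfrac12(x-r)^2\le V\le-c(x-r)^2\qquad\text{for }x\ge r.$$
Moreover $V=-\frac12(x-r)^2+o(1)$ as $t\to\infty$ with $x-r$ bounded.

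Let $U(x,t)=V(|x|,t)$ for $|x|\ge r$, and $U=0$ otherwise. Put $z_k=U(k,t)-u_k$ and $\Lambda(x)=(1-|x|)_+$. Since $\Delta U=\Lambda*U_{xx}$, we have $z(0)=0$ and
$$\dot z_k-\Delta z_k=e_k+\rho_k,\qquad e_k=\mathbf 1_{t\ge t_k}-\mu_k,\tag{10}$$
where $\mu_k=(\Lambda*\mathbf 1_{[-r,r]})(k)$ and $\rho_k=(U_t-\Lambda*U_t)(k)$.

By scaling, $U_{tx}$ has total variation $O(t^{-1/2})$, so $\sum_k|\rho_k|=O(t^{-1/2})$. Thus $\rho$ contributes $O(1)$ to $z$.

For $|k|\ge r+1$, both $e_k$ and $\rho_k$ are nonnegative, the latter by concavity. For $|k|<r+1$ we have $z_k\ge U\ge-\frac12$. Hence $z\ge-\frac12$ everywhere.

### 4.2. No node is early

We claim that, as $k\to\infty$ along nodes that switch,
$$k\le r(t_k)+\tfrac12+o(1).\tag{11}$$
First, $U(k,t_k)=z_k(t_k)\ge-\frac12$ gives $k\le r(t_k)+C$. Let $l$ be an integer nearest to $r(t_k)$. We may assume $l<k$.

On the time interval $[t_k-\sqrt k,t_k]$, the function $V(j,t)-u_j$ is a supersolution for $j>l$, and it is at least $-\frac12$ there. At $j=l$ it is at least $-\frac18-o(1)$. A random walk from $k$ hits $l$ within time $\sqrt k$ with probability $1-o(1)$. Hence $V(k,t_k)\ge-\frac18-o(1)$, which gives (11).

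### 4.3. An upper bound for $z$

Let $\zeta=z+O(1)$ solve (10) without $\rho$, and let $\zeta^*$ be its maximum over $\mathbb Z\times[0,T]$. The source $e_k$ is nonpositive unless $t\ge t_k$ and $r(t)\le|k|+1$. So the maximum is attained at such a point $(k,t)$, with $k\ge0$. Call it a *record point*.

If $k$ is bounded, so are $t$ and $\zeta^*$. Let $k$ be large. By (11), $s=t-t_k=O(k)$. Put $t'=t_k-s$ and $W=\zeta^*-\zeta\ge0$.

On $[t',t]$, the source of $W$ at a node $|j|\le r(t')-1$ is $1$ before $t_j$ and $0$ afterwards. Let $\ell_j$ be the length of time such a node stays unswitched during $[t',t_k]$, and put $\ell_j=0$ for other nodes. Only $O(1)$ other nodes carry a source, and they contribute $O(\sqrt s)$. With $X=\sum_jp_{k-j}(s)(W_j(t')+\ell_j)$, Duhamel's formula and (9) give
$$W_k(t_k)\le CX+C\sqrt s,\qquad 0=W_k(t)\ge X/C-C\sqrt s .$$
Since $z_k(t_k)\le0$, it follows that $\zeta^*\le C+C\sqrt s=O(\sqrt k)$. Therefore
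$$M:=\limsup_{t\to\infty}\ \sup_k\frac{z_k(t)}{\sqrt{2a\,r(t)}}<\infty .$$

### 4.4. No node is very late

Rescale time by $t=an^2+2ans$, so that $r=n+s+o(1)$. Put $Y(s)=\sqrt{s_+/\pi}$. By Lemma 3, for $s>0$ the kernel $\sqrt{2an}\,p_j(2ans)$ is $O(s^{-1/2})$. It tends to $Y'(s)$ for fixed $j$, and to $0$ for $|j|\ge n/2$.

Suppose that infinitely many nodes $n$ are unswitched at rescaled time $L$. For large such $n$ and $0\le s\le L$, (11) gives
$$e_j\le\big(\mathbf 1_{|j|\le r+2/3}-\mu_j\big)-\delta_{jn}.$$
The bracket is supported within distance $1$ of $\pm r$. Its sum over $j>0$ is $P(r)=\lfloor r+\frac23\rfloor-r+\frac12$, which is periodic with mean $\frac23$. In the limit, Duhamel's formula for $z_n/\sqrt{2an}$ gives
$$0\le M+\int_0^LY'(L-s)\,(P(s)-1)\,ds\le M+C-\tfrac13Y(L).$$
This is false for large $L$. A fixed node that never switches gives $0\le M-Y(L)$ in the same way. So all nodes switch, and $r(t_n)=n+O(1)$.

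### 4.5. Scaling limits

Every sequence $n\to\infty$ has a subsequence along which $r(t_{n+i})-n\to\sigma_i$ for all $i\in\mathbb Z$, with $\sigma_i=i+O(1)$. The sources $e_k$ are supported within $O(1)$ of $\pm r$. The sum
$$\sum_{k>0}e_k=\#\{k>0:t_k\le t\}-r+\tfrac12$$
converges, away from the $\sigma_i$, to a bounded function $g(s)$ with $g'=\sum_i\delta_{\sigma_i}-1$. By (11), $g\le1$.

By Duhamel's formula, (8) and Arzelà–Ascoli, along a further subsequence $z_{n+i}/\sqrt{2an}$ converges locally uniformly to a function $Z(s)$ independent of $i$. It satisfies $0\le Z\le M$ and $Z(\sigma_i)=0$. For all $s>s'$,
$$Z(s)=F_{s'}(s)+\int_{s'}^sY'(s-\sigma)g(\sigma)\,d\sigma,\qquad 0\le F_{s'}\le M,\quad|F_{s'}''|\le\frac C{(s-s')^2},\tag{12}$$
where $F_{s'}$ comes from the data at time $s'$. Differentiating twice and letting $s'\to-\infty$ gives, in the sense of distributions,
$$Z''=\sum_iY''(\cdot-\sigma_i).\tag{13}$$
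We call $(\sigma_i,g,Z)$ a *limit*. It remains to prove that $\sigma_i=i$ in every limit.

### 4.6. Which node switches next

Let $\sigma$ be a jump of $g$, and let $I=\{i:\sigma_i=\sigma\}$.

**Claim.** *We have $|I|\le2$. If $g(\sigma-)>-2$, then $I$ consists only of the least $i$ with $\sigma_i\ge\sigma$.*

Let $t^*=\min_{i\in I}t_{n+i}$, attained at $i=i'$. Fix $i\in\mathbb Z$ and put $m=n+i$. Apply Duhamel's formula to $\nabla z_m(t^*)$, starting from rescaled time $\sigma-L$. The initial data contribute $O(L^{-1/2})$ by (8). The term $\rho$ and the sources near $-n$ contribute $o(1)$.

The kernel $\nabla p_j$ has constant sign, with time integral $-\frac12$ for $j\ge0$ and $\frac12$ for $j<0$. No node switches for a time of order $n$ before $t^*$. So letting $n\to\infty$ and then $L\to\infty$ gives
$$\nabla z_m(t^*)=\tfrac12g(\sigma-)-\sum_{0<k\le m}e_k(t^*-)+o(1).$$
Also $\nabla U(m)=\sum_{0<k\le m}\Delta U(k)=-\sum_{0<k\le m}(1-\mu_k)+o(1)$. Subtracting,
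$$\nabla u_{n+i}(t^*)\to-\tfrac12g(\sigma-)-\#\{j\le i:\sigma_j\ge\sigma\}.\tag{14}$$

Now let $i\in I$ and $d=t_{n+i}-t^*=o(n)$. Since $q_k=O(n)$, the proof of (7) still applies after omitting $O(1)$ terms. It gives $\dot u_{n+i}\le Cn^{-1/2}-p_{i-i'}(t-t^*)$ on $(t^*,t_{n+i})$, and hence
$$0\le-u_{n+i}(t^*)\le Cd/\sqrt n-y_{i-i'}(d)\le o(1).$$
The last inequality is clear for bounded $d$. For $d\to\infty$ it follows from $y_{i-i'}(d)\sim Y(d)$.

So each $i\in I$ is a maximum point of the limiting profile of $u(t^*)$. By (14), this profile is concave and its slope drops by $1$ at each $i$ with $\sigma_i\ge\sigma$. Hence $|I|\le2$. If $g(\sigma-)>-2$, the slope is already negative after the first drop. This proves the claim.

### 4.7. In every limit the nodes switch in order

We first show that $M\le Y(1)$. Suppose $M>0$. Centering at suitable record points gives a limit with $Z(s_*)=M$ for some $s_*$. By (12), with $s'$ close to $s_*$, we have $g(s_*-)\ge0$.

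Let $\sigma<s_*$ be the preceding jump. Then $0<s_*-\sigma\le g(\sigma+)\le1$. By the claim, a double jump would have $g(\sigma+)\le0$, so this jump is simple. By (13), $Z-Y(\cdot-\sigma)$ is concave from slightly before $\sigma$ up to $s_*$. It is nonnegative before $\sigma$ and zero at $\sigma$, so it is nonpositive afterwards. Thus $M=Z(s_*)\le Y(1)$.

In any limit, $g(\sigma-)\le-2$ would imply $g(\sigma-s)\le s-2$ for $s>0$. Then (12) would give
$$0\le M-\int_0^2(2-s)Y'(s)\,ds=M-\tfrac{4\sqrt2}3\,Y(1)<0 .$$
So $g(\sigma-)>-2$ at every jump. By the claim, $(\sigma_i)$ is strictly increasing.

### 4.8. The limit is unique

Let $\tau=\limsup_n(r(t_{n+1})-r(t_n))$. In every limit, all gaps $\sigma_j-\sigma_{j-1}$ are at most $\tau$. Choose a limit with $\sigma_2-\sigma_1=\tau$, and put $\tau'=\sigma_1-\sigma_0$. By (13),
$$Z_i=Z-\sum_{j>i}Y(\cdot-\sigma_j)$$
is concave on $[\sigma_i,\infty)$, and $Z_i''\to0$ at infinity. For $s\ge\sigma_0$ let $D(s)=Z_0(s+\tau)-Z_{-1}(s)$. Then $D'\to0$ at infinity, and
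$$D''(s)=\sum_{j\le0}\big[Y''(s+\tau-\sigma_j)-Y''(s-\sigma_{j-1})\big]\ge0 .$$
So $D$ is strictly decreasing unless $\sigma_j-\sigma_{j-1}=\tau$ for all $j\le0$. But $Z_{-1}(\sigma_0)=0$ and $Z_{-1}(\sigma_1)=-Y(\tau')$, so concavity and the AM–GM inequality give
$$D(\sigma_0)=Y(\tau)+Z_{-1}(\sigma_0+\tau)\le Y(\tau)-\frac{\tau}{\tau'}Y(\tau')\le Y(\tau')-Y(\tau)=D(\sigma_1).$$
Hence all those gaps equal $\tau$. Since $\sigma_i=i+O(1)$, we get $\tau=1$.

It follows that in every limit $\sigma_i-i$ is bounded and nonincreasing. Let $x_\pm$ be its limits as $i\to\pm\infty$. Since $g(s)=i+\frac12-s$ on $(\sigma_i,\sigma_{i+1})$, the function $g$ is asymptotically periodic at $\pm\infty$, with mean $-x_\pm$.

Take $s'=s-L$ in (12) and let $s\to\pm\infty$. This gives $|x_\pm|\,Y(L)\le M+C$ for every $L$. So $x_\pm=0$ and $\sigma_i=i$. Therefore $r(t_n)-n\to0$, that is, $q_n=o(n)$. This proves Theorem 2. ∎

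## References

1. P. Gurevich, S. Tikhomirov, *Spatially discrete reaction–diffusion equations with discontinuous hysteresis*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 1041–1077; arXiv:1504.02385.
2. P. Gurevich, *Asymptotics of parabolic Green's functions on lattices*, arXiv:1504.02673.
3. P. Gurevich, S. Tikhomirov, *Error estimates for Riemann sums of some singular functions*, arXiv:1703.03203.
4. P. Gurevich, S. Tikhomirov, *Rattling in spatially discrete diffusion equations with hysteresis*, arXiv:1601.05728.
5. *NIST Digital Library of Mathematical Functions*, https://dlmf.nist.gov.
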